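\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref,amssymb,amsfonts,amsthm,mathtools,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim}{Claim}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Ub}{\mathfrak{U}}
\newcommand{\imp}{\rightarrow}
\newcommand{\biimp}{\leftrightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}{\mathrel{\downarrow}}
\DeclareMathOperator{\tp}{tp}

\title{The decidability of prime models for stable theories with few countable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complete decidable stable theory with fewer than continuum many countable models has a decidable prime model. More precisely, every complete decidable stable theory either has a decidable prime model or has infinitely many computable types that can be realized and omitted in any combination. This answers the stable case of a question of Terrence Millar. The $\omega$-stable case was known from work of Uri Andrews. We do not settle the question for unstable theories.
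\end{abstract}

\maketitle

\section{Introduction}

A model of a complete theory $T$ is \emph{prime} if it embeds elementarily into every model of $T$. In a countable language, $T$ has a prime model exactly when every consistent formula belongs to a principal type. This condition holds whenever $T$ has fewer than $2^{\aleph_0}$ countable models up to isomorphism (see for example~\cite[Chapter~4]{TentZiegler}). Call a countable model \emph{decidable} if it has a copy whose elementary diagram is computable. We are concerned with whether a decidable theory with few countable models must have a decidable prime model.

Goncharov and Nurtazin~\cite{GoncharovNurtazin} and Harrington~\cite{Harrington} characterized the complete decidable theories that have decidable prime models (see Theorem~\ref{thm-Harrington} below). A complete decidable theory can have a prime model without having a decidable one, and this happens even for $\omega$-stable theories~\cite{GoncharovNurtazin, MillarFoundations}. On the other hand, a prime model of a decidable theory is never far from being decidable. Csima~\cite{Csima} showed that it has a copy whose elementary diagram is low. Hirschfeldt~\cite{Hirschfeldt} showed that if all types of the theory are computable, then every non-computable set computes the elementary diagram of some copy. See~\cite{Harizanov} for general background.

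In~\cite{MillarPrime}, Millar proved that a complete decidable theory with countably many types has a prime model that is \emph{almost decidable}, a weakening of decidability that he introduced for the purpose. He left open whether a complete decidable theory with only countably many countable models must have a decidable prime model. Two cases have known positive answers. If there are only finitely many countable models, then one obtains the prime model by omitting finitely many non-principal types, and this can be done effectively~\cite{MillarOmitting}. If the theory is $\omega$-stable and has countably many countable models, then Andrews~\cite{Andrews} showed that a countable model is decidable as soon as all the types it realizes are computable. In particular, the prime model is decidable.

We give a positive answer for all stable theories. The countable models of an $\omega$-stable theory with few models are described by the structure theory of Shelah, Harrington, and Makkai~\cite{SHM}. Our proof uses no such description, and it does not need to count isomorphism types. Call the set of types realized in a countable model the \emph{type spectrum} of that model. We show that if a complete decidable stable theory has no decidable prime model, then it has computable types $p_0, p_1, p_2, \dots$ such that, for every $S \subseteq \Nb$, some countable model realizes $p_n$ exactly for $n \in S$. Thus the theory has $2^{\aleph_0}$ type spectra. The proof depends on stability, and it leaves Millar's question open for unstable theories.

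The plan is to extend each consistent formula to a computable type. A type that turns out to be non-principal presents us with infinitely many choices along the way. Hirschfeldt~\cite{Hirschfeldt} uses such choices to code a set into the type. We use them to ensure that the type can be omitted while all the other types are realized. For this we must control how realizations of the different types are related to each other, and a promise about such a relation may take away our later choices. We therefore make only promises that can be kept by tuples that are independent in the sense of forking. A finite injury argument shows that enough choices then remain.

\section{Preliminaries for working with decidable theories}

Throughout, $T$ is a complete theory with infinite models in a computable language, and $\Ub$ is a monster model of $T$. The letters $x$, $y$, $z$ denote finite tuples of variables, and the letters $a$, $b$ denote finite tuples from $\Ub$. Formulas have no parameters unless parameters are displayed. A \emph{type} is a complete type over $\emptyset$ in finitely many variables, unless a parameter set is mentioned. We write $a \equiv a'$ for $\tp(a) = \tp(a')$.

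Consistency and implication of formulas are always meant modulo $T$. A formula $\beta$ \emph{decides} a formula $\chi$ if $\beta$ implies $\chi$ or $\beta$ implies $\neg\chi$. A type is \emph{principal} if one of its formulas implies all the others. If $T$ is decidable, then consistency and implication are decidable as well. A sequence of types $(p_n : n \in \Nb)$ is \emph{uniformly computable} if the relation $\chi \in p_n$ between $\chi$ and $n$ is computable.

\begin{Theorem}[Goncharov and Nurtazin~\cite{GoncharovNurtazin}; Harrington~\cite{Harrington}]\label{thm-Harrington}
The following are equivalent for a complete decidable theory $T$.
\begin{enumerate}[(i)]
\item $T$ has a decidable prime model.

\smallskip

\item There is an algorithm that, given a consistent formula $\delta(x)$, produces an index for the characteristic function of a principal type $p(x)$ containing $\delta$.
\end{enumerate}
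\end{Theorem}

A type $p(x)$ is \emph{supported} over a set $A \subseteq \Ub$ if there is a formula $\varphi(x,a)$ with $a$ from $A$ such that $\varphi(x,a)$ has a realization and all of its realizations realize $p$. We use the omitting types theorem in the following form (see~\cite[Section~4.1]{TentZiegler}).

\begin{Theorem}\label{thm-omit}
Let $A \subseteq \Ub$ be countable, and let $P$ be a countable set of types, none of which is supported over $A$. Then some countable elementary submodel of $\Ub$ contains $A$ and omits every type in $P$.
\end{Theorem}

\begin{Definition}
Let $W \subseteq \Nb$. A family of types $(p_n : n \in W)$ is \emph{free} if there are realizations $a_n$ of $p_n$ such that, for every $i \in W$, the type $p_i$ is not supported over $\bigcup_{n \in W \setminus \{i\}} a_n$.
\end{Definition}

\begin{Lemma}\label{lem-free}
Let $(p_n : n \in W)$ be free. Then for every $S \subseteq W$, there is a countable model of $T$ that realizes $p_n$ for all $n \in S$ and omits $p_n$ for all $n \in W \setminus S$. In particular, if $W$ is infinite, then $T$ has $2^{\aleph_0}$ type spectra.
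\end{Lemma}

\begin{proof}
Let $(a_n : n \in W)$ witness freeness, and apply Theorem~\ref{thm-omit} to $A = \bigcup_{n \in S} a_n$ and $P = \{p_n : n \in W \setminus S\}$.
\end{proof}

\section{Independent realizations in stable theories}

In this section, $T$ is stable. Write $a \ind B$ if $\tp(a/B)$ does not fork over $\emptyset$. A family of tuples $(a_n : n \in V)$ is \emph{independent} if $a_i \ind \bigcup_{n \in V \setminus \{i\}} a_n$ for every $i \in V$. We need the following standard properties of forking, for which see~\cite[Chapter~1]{Pillay} or~\cite[Chapters~7--9]{TentZiegler}.

\begin{Theorem}\label{thm-forking}{\ }
\begin{enumerate}[(i)]
\item\label{it-basic} The relation $\ind$ is invariant under automorphisms, symmetric, and preserved by passing to subtuples and subsets.

\smallskip

\item\label{it-exist} For every $a$ and every small set $B$, there is an $a' \equiv a$ with $a' \ind B$.

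\smallskip

\item\label{it-add} If $(a_n : n \in V)$ is independent and $a \ind \bigcup_{n \in V} a_n$, then the family remains independent when $a$ is added to it. A family is independent if all of its finite subfamilies are.

\smallskip

\item\label{it-closed} The types over $B$ that do not fork over $\emptyset$ form a closed subset of the Stone space $S_y(B)$.

\smallskip

\item\label{it-average} Suppose that $a \ind b$ and that $\theta(a,b)$ holds. If $(b_k : k \in \Nb)$ is any Morley sequence in the strong type of $b$ over $\emptyset$, then $\theta(a,b_k)$ holds for all but finitely many $k$.
\end{enumerate}
\end{Theorem}

Item~(\ref{it-average}) expresses that the average type of a Morley sequence in a stationary type is the non-forking extension of that type. We use items~(\ref{it-basic}), (\ref{it-exist}), and~(\ref{it-add}) without further comment.

Our first task is to recognize independence by means of sentences of $T$.

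\begin{Definition}
A formula $\theta(x,y)$ \emph{covers} a formula $\alpha(x)$ if, for some $N \in \Nb$,
\begin{align*}
T \vdash \exists y_0 \cdots \exists y_N\, \forall x \Bigl(\alpha(x) \imp \bigvee_{\ell \leq N} \theta(x,y_\ell)\Bigr).
\end{align*}
\end{Definition}

If $T$ is decidable, then covering is a computably enumerable relation between formulas. The next lemma is a form of the open mapping theorem of Lascar and Poizat~\cite{LascarPoizat}. We include a proof because we need the tuples $b_\ell$ to have the same type as $b$.

\begin{Lemma}\label{lem-cover}
Let $\theta(x,y)$ be a formula.
\begin{enumerate}[(i)]
\item\label{it-toCover} Suppose that $a \ind b$ and that $\theta(a,b)$ holds. Then there are a formula $\alpha(x) \in \tp(a)$ and tuples $b_0, \dots, b_N$, each realizing $\tp(b)$, such that every realization of $\alpha$ satisfies $\bigvee_{\ell \leq N}\theta(x,b_\ell)$. In particular, $\theta$ covers $\alpha$.

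\smallskip

\item\label{it-fromCover} Suppose that $\theta$ covers some $\alpha(x) \in \tp(a)$. Then there is a $b$ such that $a \ind b$ and $\theta(a,b)$ holds.
\end{enumerate}
\end{Lemma}

\begin{proof}
For item~(\ref{it-toCover}), choose a Morley sequence in each strong type extending $\tp(b)$, and let $B$ be the set of all terms of these sequences. Then $B$ is a set of at most $2^{\aleph_0}$ realizations of $\tp(b)$. Consider any $a' \equiv a$, and choose $b'$ with $a'b' \equiv ab$. Then $a' \ind b'$, $\theta(a',b')$ holds, and the strong type of $b'$ extends $\tp(b)$. By Theorem~\ref{thm-forking} item~(\ref{it-average}), $\theta(a',b'')$ holds for some $b'' \in B$. Thus
\begin{align*}
\tp(a) \cup \{\neg\theta(x,b'') : b'' \in B\}
\end{align*}
is inconsistent, and the conclusion follows by compactness.

For item~(\ref{it-fromCover}), let $b_0, \dots, b_N$ witness that $\theta$ covers $\alpha$. Every tuple with the same type as $(b_0, \dots, b_N)$ is also a witness, so we may assume that $(b_0, \dots, b_N) \ind a$. Then $\theta(a,b_\ell)$ holds for some $\ell \leq N$, and $a \ind b_\ell$.
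\end{proof}

Now fix a computable sequence $(x_n : n \in \Nb)$ of pairwise disjoint non-empty finite tuples of variables, which we call \emph{blocks}. For a finite $V \subseteq \Nb$, write $x_V$ for $(x_n : n \in V)$, and use the same notation for tuples of elements.

\begin{Definition}
A formula $\theta(x_V)$ is \emph{large} if it is satisfied by some independent family $(a_n : n \in V)$.
\end{Definition}

Adding or removing blocks that do not occur in $\theta$ has no effect on whether $\theta$ is large. If a disjunction of two formulas is large, then one of the disjuncts is large.

\begin{Lemma}\label{lem-ce}
If $T$ is decidable, then the set of large formulas is computably enumerable.
\end{Lemma}

\begin{proof}
A formula in one block is large if and only if it is consistent. Suppose that $V = U \cup \{j\}$, where $U \neq \emptyset$ and $j \notin U$. We show that $\theta(x_U,x_j)$ is large if and only if it covers some large formula $\alpha(x_U)$. This gives an enumeration of the large formulas by recursion on $|V|$.

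If the independent family $a_V$ satisfies $\theta$, then $\theta$ covers some $\alpha \in \tp(a_U)$ by Lemma~\ref{lem-cover} item~(\ref{it-toCover}), and $a_U$ witnesses that $\alpha$ is large. Conversely, suppose that $\theta$ covers $\alpha$ and that the independent family $a_U$ satisfies $\alpha$. By Lemma~\ref{lem-cover} item~(\ref{it-fromCover}), there is an $a_j \ind a_U$ such that $\theta(a_U,a_j)$ holds. The family $a_V$ is then independent.
\end{proof}

Lemma~\ref{lem-ce} lets us confirm that a formula is large, but it does not let us confirm that a formula is not large. In the construction we accept finite evidence of non-largeness instead, and this evidence can be misleading. The next lemma is what bounds the number of times that we accept it.

\begin{Lemma}\label{lem-limit}
Let $p(x)$ be a type, let $\theta(x,y)$ be a formula, and let $(\eta_t(x,y) : t \in \Nb)$ be formulas such that $\eta_0$ implies $\theta$ and $\eta_{t+1}$ implies $\eta_t$ for every $t$. Assume that every $\eta_t$ covers some formula in $p$. Then there are a formula $\alpha \in p$ and tuples $b_0, \dots, b_N$ such that
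\begin{itemize}
\item every realization of $\alpha$ satisfies $\bigvee_{\ell \leq N}\theta(x,b_\ell)$, and

\smallskip

\item $\exists x\, \eta_t(x,b_\ell)$ holds for every $t \in \Nb$ and every $\ell \leq N$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $a$ realize $p$. By Lemma~\ref{lem-cover} item~(\ref{it-fromCover}), each formula $\eta_t(a,y)$ belongs to a type over $a$ that does not fork over $\emptyset$. By Theorem~\ref{thm-forking} item~(\ref{it-closed}) and compactness, one such type contains all of these formulas. Thus there is a $b \ind a$ such that $\eta_t(a,b)$ holds for every $t$. In particular, $\theta(a,b)$ holds. Take $\alpha$ and $b_0, \dots, b_N$ from Lemma~\ref{lem-cover} item~(\ref{it-toCover}). Each $b_\ell$ has the same type as $b$, so it satisfies $\exists x\, \eta_t(x,y)$ for every $t$.
\end{proof}

\section{The decidability of prime models for stable theories}

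First, we show that any computable list of consistent formulas can be completed effectively so that the non-principal types that result form a free family. The main theorem then follows by considering whether this family is finite or infinite.

The idea is as follows. Suppose that we want to prevent a formula $\varphi(x,y)$ from supporting $p_i(x)$, where $y$ stands for realizations of finitely many of the other types. When we meet a formula $\chi(x)$ that is not yet decided for $p_i$, we try to promise that
\begin{align*}
\chi(x) \biimp \neg\forall z\,(\varphi(z,y) \imp \chi(z)).
\end{align*}
One such promise, if kept, defeats $\varphi$. We make the promise only if its conjunction with the promises $\theta(x,y)$ of higher priority, and with the parts of the types built so far, is large. If this conjunction is not large, then we can restrict $y$ so that many instances of $\theta$ are needed to cover the current possibilities for $x$. We do so, and we try again at the next undecided formula with a larger value of ``many.'' By Lemma~\ref{lem-limit}, this cannot go on forever.

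\begin{Proposition}\label{prop-main}
Let $T$ be a complete decidable stable theory, and let $(\delta_n(x_n) : n \in \Nb)$ be a computable sequence of consistent formulas. Then there is a uniformly computable sequence of types $(p_n(x_n) : n \in \Nb)$ such that $\delta_n \in p_n$ for every $n$ and such that the family
\begin{align*}
(p_n : \textup{$p_n$ is not principal})
\end{align*}
is free.
\end{Proposition}

\begin{proof}
By renaming variables, we may assume that the tuples $x_n$ are pairwise disjoint, and we use them as the blocks. Effectively list as $((i_m, F_m, \varphi_m) : m \in \Nb)$ all triples $(i,F,\varphi)$ where $i \in \Nb$, $F$ is a non-empty finite subset of $\Nb \setminus \{i\}$, and $\varphi(x_i,x_F)$ is a formula. We produce the types $p_n$ and realizations $a_n$ of them that meet the following requirements.
\begin{quote}
$R_m$: If $p_{i_m}$ is not principal, then $\varphi_m(x_{i_m},a_{F_m})$ either has no realization or has a realization that does not realize $p_{i_m}$.
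\end{quote}
Meeting every $R_m$ gives the desired freeness. Only the individual types $p_n$ are computed. We do not claim that the joint type of the tuples $a_n$ is computable.

At the beginning of stage $s$, we have a formula $\beta_{n,s}(x_n)$ for each $n$, which is the part of $p_n$ built so far. We also have a formula $\theta_{m,s}$ in finitely many blocks for each $m$, which is the current promise of $R_m$. Finitely many requirements are \emph{marked}. We maintain the following property.
\begin{equation}\label{eq-inv}
\text{Some independent family $(a_n : n \in \Nb)$ satisfies every $\beta_{n,s}$ and every $\theta_{m,s}$.} \tag{$*$}
\end{equation}
At stage $0$, let $\beta_{n,0} = \delta_n$, let $\theta_{m,0} = \top$, and leave every requirement unmarked. Property~\eqref{eq-inv} holds because we can realize the formulas $\delta_n$ one at a time, each independently of the earlier ones. Anything not explicitly changed during a stage keeps its value.

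Effectively list all pairs $(i,\chi)$ where $i \in \Nb$ and $\chi(x_i)$ is a formula. At stage $s$, consider the $s$\textsuperscript{th} pair $(i,\chi)$. If $\beta_{i,s}$ decides $\chi$, then do nothing. Otherwise, call $s$ an \emph{$i$-stage}, and let $m$ be least such that $i_m = i$ and $R_m$ is unmarked. There is such an $m$ because infinitely many $m$ have $i_m = i$. We say that $R_m$ \emph{acts} at stage $s$. Let
\begin{align*}
\theta = \bigwedge_{k < m}\theta_{k,s},
\end{align*}
and let $V$ consist of $i$, the members of $F_m$, and the indices of the blocks occurring freely in $\theta$. Write $x$ for $x_i$ and $y$ for $x_{V \setminus \{i\}}$, and regard $\theta$ and $\varphi_m$ as formulas in $(x,y)$. The promise $\theta_{m,s}$ is also a formula in $(x,y)$. Indeed, the construction resets it to $\top$ whenever a promise of higher priority changes, so it is either $\top$ or was chosen at a stage with the same $\theta$ and $V$. Define
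\begin{align*}
\gamma(x,y) &= \theta(x,y) \wedge \bigwedge_{n \in V}\beta_{n,s}(x_n),\\
\psi(y) &= \forall z\,(\varphi_m(z,y) \imp \chi(z)),\\
\sigma(x,y) &= \bigl(\chi(x) \biimp \neg\psi(y)\bigr).
\end{align*}
Search for a large formula $\eta(x,y)$ that implies $\gamma$, decides $\chi(x)$, and satisfies one of the following alternatives.
\begin{enumerate}[(A)]
\item The formula $\eta$ implies $\sigma$.

\smallskip

\item The formula $\eta$ implies $\theta_{m,s}$, it covers $\exists y\, \eta(x,y)$, and $T$ proves
\begin{equation}\label{eq-avoid}
\forall y_0 \cdots \forall y_s \Bigl[\,\bigwedge_{\ell \leq s}\exists x\,\eta(x,y_\ell) \;\imp\; \exists x\Bigl(\beta_{i,s}(x) \wedge \bigwedge_{\ell \leq s}\neg\theta(x,y_\ell)\Bigr)\Bigr]. \tag{$\dagger$}
\end{equation}
\end{enumerate}
All of these conditions are computably enumerable by Lemma~\ref{lem-ce} and the decidability of $T$. Take the first formula $\eta$ and alternative that the search confirms, and set
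\begin{align*}
\theta_{m,s+1} = \eta \qquad\text{and}\qquad \beta_{i,s+1} = \exists y\,\eta(x,y).
\end{align*}
For every $k > m$, set $\theta_{k,s+1} = \top$ and remove any mark from $R_k$. If the alternative found was~(A), then mark $R_m$. This ends stage $s$.

The formula $\beta_{i,s+1}$ is consistent, implies $\beta_{i,s}$, and decides $\chi$. Property~\eqref{eq-inv} is also preserved. An independent family $(a_n : n \in V)$ satisfying $\eta$ satisfies every $\theta_{k,s+1}$, and it satisfies $\beta_{n,s+1}$ for every $n \in V$. It can be extended one block at a time by independent realizations of the remaining formulas $\beta_{n,s+1}$.

The verification rests on two claims.

\begin{Claim}
The search at every $i$-stage terminates.
\end{Claim}

\begin{proof}[Proof of claim]
Use the notation of stage $s$. If $\gamma \wedge \sigma$ is large, then one of $\gamma \wedge \sigma \wedge \chi$ and $\gamma \wedge \sigma \wedge \neg\chi$ is large, and this formula satisfies~(A). So assume that $\gamma \wedge \sigma$ is not large. We find a formula satisfying~(B).

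By~\eqref{eq-inv}, some independent family $(a_n : n \in V)$ satisfies $\gamma \wedge \theta_{m,s}$. Write $a = a_i$ and $b = a_{V \setminus \{i\}}$. Let $\chi^*$ be $\neg\chi$ if $\psi(b)$ holds, and let $\chi^*$ be $\chi$ otherwise. The formula $\beta_{i,s} \wedge \chi^*$ is consistent because $\beta_{i,s}$ does not decide $\chi$.

Let $b_0, \dots, b_s$ be any realizations of $\tp(b)$, and choose a realization $a'$ of $\beta_{i,s} \wedge \chi^*$ with $a' \ind (b_0, \dots, b_s)$. For each $\ell \leq s$, the tuple $a'$ and the blocks of $b_\ell$ form an independent family indexed by $V$. This family satisfies $\beta_{n,s}$ for every $n \in V$, and it satisfies $\sigma$ by the choice of $\chi^*$. As $\gamma \wedge \sigma$ is not large, $\theta(a',b_\ell)$ must fail. We have shown that
\begin{align*}
\exists x\Bigl(\beta_{i,s}(x) \wedge \bigwedge_{\ell \leq s}\neg\theta(x,y_\ell)\Bigr)
\end{align*}
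holds whenever $y_0, \dots, y_s$ all realize $\tp(b)$. By compactness, there is a formula $\pi(y) \in \tp(b)$ such that it holds whenever $y_0, \dots, y_s$ all satisfy $\pi$.

Let $\chi'$ be whichever of $\chi$ and $\neg\chi$ is true of $a$, and let
\begin{align*}
\eta'(x,y) = \gamma(x,y) \wedge \theta_{m,s}(x,y) \wedge \pi(y) \wedge \chi'(x).
\end{align*}
Then $\eta'(a,b)$ holds and $a \ind b$, so $\eta'$ covers some $\alpha \in \tp(a)$ by Lemma~\ref{lem-cover} item~(\ref{it-toCover}). Let $\eta = \eta' \wedge \alpha(x)$. The family $(a_n : n \in V)$ witnesses that $\eta$ is large. The formula $\eta$ implies $\gamma \wedge \theta_{m,s}$ and decides $\chi$. It covers $\alpha$, and therefore it covers $\exists y\,\eta$, which implies $\alpha$. Finally, \eqref{eq-avoid} holds because $\exists x\,\eta$ implies $\pi$. Thus $\eta$ satisfies~(B).
\end{proof}

The construction therefore runs through all stages. Let $p_n$ be the set of formulas in $x_n$ that are implied by $\beta_{n,s}$ for some $s$. Then $p_n$ is a complete type containing $\delta_n$. To determine whether $\chi \in p_n$, run the construction through the stage $s$ at which $(n,\chi)$ is considered, and check whether $\beta_{n,s+1}$ implies $\chi$. Hence the types $p_n$ are uniformly computable.

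\begin{Claim}
Every requirement acts only finitely often.
\end{Claim}

\begin{proof}[Proof of claim]
Suppose not, and let $m$ be least such that $R_m$ acts infinitely often. Let $i = i_m$, and let $s_0 < s_1 < s_2 < \cdots$ be the stages at which $R_m$ acts after all the requirements $R_k$ with $k < m$ have finished acting. The formula $\theta$ and the tuples $x$ and $y$ are the same at all of these stages. From stage $s_0$ on, the promise of $R_m$ is never reset and no mark is removed from $R_m$. Therefore $R_m$ uses alternative~(B) at every stage $s_t$, for after using~(A) it would never act again.

Let $\eta_t$ be the formula chosen at stage $s_t$. Then $\eta_0$ implies $\theta$, and $\eta_{t+1}$ implies $\theta_{m,s_{t+1}} = \eta_t$. Moreover, $\eta_t$ covers $\exists y\,\eta_t = \beta_{i,s_t+1}$, which belongs to $p_i$. Apply Lemma~\ref{lem-limit} to obtain $\alpha \in p_i$ and $b_0, \dots, b_N$. Choose $t$ so large that $s_t \geq N$ and that $\beta_{i,s_t}$ implies $\alpha$. Every $b_\ell$ satisfies $\exists x\,\eta_t(x,y)$. So we may apply~\eqref{eq-avoid} at stage $s_t$ to the tuples $b_0, \dots, b_N$, with repetitions if $s_t > N$. We obtain a realization $a'$ of $\beta_{i,s_t}$ such that $\theta(a',b_\ell)$ fails for every $\ell \leq N$. However, $a'$ realizes $\alpha$, which contradicts the choice of $b_0, \dots, b_N$.
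\end{proof}

The promise and the mark of $R_m$ change only when some $R_k$ with $k \leq m$ acts. Thus $\theta_{m,s}$ has a final value $\theta_m$. By~\eqref{eq-inv} at sufficiently late stages, every finite subset of
\begin{align*}
\bigcup_{n \in \Nb}p_n(x_n) \cup \{\theta_m : m \in \Nb\}
\end{align*}
is consistent. Let $(a_n : n \in \Nb)$ realize the whole set.

It remains to check $R_m$. Let $i = i_m$, and suppose that $p_i$ is not principal. The formula $\beta_{i,s}$ changes only at $i$-stages. If there were only finitely many $i$-stages, then its final value would imply every formula of $p_i$. So there are infinitely many $i$-stages. Consider one that comes after all the requirements $R_k$ with $k \leq m$ have finished acting. The requirement that acts at this stage has index greater than $m$, so $R_m$ is marked. Therefore the final promise $\theta_m$ was chosen under alternative~(A), and there is a formula $\chi$ such that
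\begin{align*}
\Ub \models \chi(a_i) \biimp \neg\forall z\,(\varphi_m(z,a_{F_m}) \imp \chi(z)).
\end{align*}
If $\chi \in p_i$, then some realization of $\varphi_m(z,a_{F_m})$ satisfies $\neg\chi$ and so does not realize $p_i$. If $\neg\chi \in p_i$, then every realization of $\varphi_m(z,a_{F_m})$ satisfies $\chi$, so none of them realizes $p_i$. In both cases, $R_m$ is met.
\end{proof}

\begin{Theorem}\label{thm-main}
Let $T$ be a complete decidable stable theory.
\begin{enumerate}[(i)]
\item\label{it-dichotomy} If $T$ has no decidable prime model, then $T$ has an infinite free family of computable types.

\smallskip

\item\label{it-few} If $T$ has fewer than $2^{\aleph_0}$ type spectra, then $T$ has a decidable prime model. In particular, this holds if $T$ has fewer than $2^{\aleph_0}$ countable models up to isomorphism.
\end{enumerate}
\end{Theorem}

\begin{proof}
For item~(\ref{it-dichotomy}), effectively list the consistent formulas, each with a specified non-empty tuple of variables. For $e, k \in \Nb$, let $\delta_{\la e,k \ra}$ be the $e$\textsuperscript{th} formula on the list, where $\la \cdot,\cdot \ra$ is a computable pairing bijection. Let $(p_n : n \in \Nb)$ be as in Proposition~\ref{prop-main}, and let $W$ be the set of $n$ for which $p_n$ is not principal. The family $(p_n : n \in W)$ is free, so it suffices to show that $W$ is infinite.

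Suppose that $W$ is finite. Then there is a $k$ such that $\la e,k \ra \notin W$ for every $e$. For this fixed $k$, the type $p_{\la e,k \ra}$ is principal, contains the $e$\textsuperscript{th} consistent formula, and is computable uniformly in $e$. Thus $T$ has a decidable prime model by Theorem~\ref{thm-Harrington}, contrary to assumption.

Item~(\ref{it-few}) follows from item~(\ref{it-dichotomy}) and Lemma~\ref{lem-free}.
\end{proof}

The $\omega$-stable examples mentioned in the introduction show that the bound in item~(\ref{it-few}) cannot be dropped. The theorem also determines which models that are prime over a finite tuple are decidable.

\begin{Corollary}
Let $T$ be a complete stable theory with fewer than $2^{\aleph_0}$ countable models, and let $M$ be a model of $T$ that is prime over a finite tuple $a$. Then $M$ is decidable if and only if $\tp(a)$ is computable.
\end{Corollary}

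\begin{proof}
Every type realized in a decidable model is computable. Conversely, suppose that $\tp(a)$ is computable. Then the theory of $(M,a)$ is complete, decidable, and stable. It has fewer than $2^{\aleph_0}$ countable models because each countable model of $T$ has only countably many expansions by finitely many constants. Its prime model $(M,a)$ is therefore decidable by Theorem~\ref{thm-main}.
\end{proof}

Stability enters the proof through the lemmas of Section~3, which rest on Lemma~\ref{lem-cover}. The covering property in that lemma already fails for dense linear orders without endpoints. There, none of the formulas $x < y$, $x = y$, and $x > y$ covers any consistent formula in $x$, so item~(\ref{it-toCover}) fails no matter which pairs are declared independent. The unstable case of Millar's question thus needs a further idea.

\end{document}
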